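\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\CA{{\mathcal A}}
\def\CD{{\mathcal D}}
\def\CR{{\mathcal R}}
\def\CZ{{\mathcal Z}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\one{{\mathbf 1}}
\def\rl{\rightleftharpoons}

\begin{document}

\title[Difference equations and classical discrete weights]
{Second order difference equations and classical discrete weights on polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in any number of variables, the weight functions on the lattice
points of a large polytope for which a self-adjoint elliptic difference equation
$$
  \CD u:=\sum_{s\in S}c_s(x)\,[u(x+s)-u(x)]=\lambda u,\qquad \deg c_s\le 2,
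$$
has a complete system of orthogonal polynomial solutions. No condition is put on
the eigenvalues, and the finite set $S$ of shifts is arbitrary. Up to passing to a
sublattice and to real values of the parameters, the weights are the distributions
of genotype counts in a Mendelian population with given allele counts. The Hahn,
Krawtchouk and Fisher--Yates weights are special cases.
\end{abstract}

\maketitle

\section{Introduction}

On a finite interval of integers, the weights of Hahn and Krawtchouk are singled
out by the fact that their orthogonal polynomials satisfy an equation
$$
  c_+(t)[u(t+1)-u(t)]+c_-(t)[u(t-1)-u(t)]=\lambda u
$$
in which $c_\pm$ are polynomials of degree at most two. In this paper we find
the weights with the same property in $d$ variables. The equation is
\begin{equation}\label{eq:D}
  \CD u(x):=\sum_{s\in S}c_s(x)\,[u(x+s)-u(x)]=\lambda u(x),
\end{equation}
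where $S=-S$ is a finite subset of $\ZZ^d\setminus\{0\}$ and the $c_s$ are nonzero
real polynomials of degree at most two.

The problem was raised by Xu \cite{Xu} for $d=2$ and the shifts $\pm e_1$,
$\pm e_2$, $\pm(e_1-e_2)$. Iliev and Xu \cite{IX} treated the shifts $\pm e_i$,
$e_i-e_j$ for all $d$. Both papers assume that the equation is \emph{admissible},
which means that all orthogonal polynomials of a given degree have the same
eigenvalue. On finite sets this leads to weights of Hahn and Krawtchouk type; see
also \cite{KM,IX2}. The paper \cite{Xu} ends by asking whether other equations
have orthogonal polynomial solutions.

For differential equations, the admissible case in two variables is due to Krall
and Sheffer \cite{KS}. Bakry, Orevkov and Zani \cite{BOZ} dropped admissibility
and asked only for an elliptic self-adjoint operator with a basis of polynomial
eigenfunctions ordered by degree. They solved this problem for bounded domains in
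the plane. For its discrete version we know of examples but of no classification,
even for $d=2$. The examples include the exclusion and inclusion processes on a
graph (see \cite{RS}), whose weights are again of Hahn type, and the random
transposition chain on contingency tables, whose eigenfunctions are orthogonal
polynomials for the Fisher--Yates distribution \cite{Si}.

We solve the discrete problem on large polytopes in every dimension
(Theorem \ref{thm:main}). The answer is most easily stated in the language of
genetics. Take several types of individuals, each with a given number of gene
copies at each of several loci, and deal out a given stock of alleles at random.
The weight is the joint distribution of the genotype counts. The genotypes may be
split further by independent labels, and some counts may take non-integer or
negative values, as they do for the Hahn weight. Such distributions are used in
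exact tests of Hardy--Weinberg proportions \cite{Le,ZZW,GW}. It is not hard to see
that exchanging two alleles gives an equation \eqref{eq:D} for them; for
contingency tables this is the construction in \cite{Si}. The substance of the
theorem is that there are no other weights. Further solutions appear already for
the six shifts of \cite{Xu}.

The proof turns the operator into a reversible network of binary reactions whose
quadratic vector field vanishes on a certain subspace, and then classifies these
networks. It borrows three ideas. The factorization of the coefficients follows
the Ore--Sato theorem \cite{Sa}. The use of a rational inverse of the moment map
comes from the theory of models of maximum likelihood degree one \cite{Hu}. Our
half-roots are a version of the roots of Demazure \cite{De}. All that we need of
these is proved below. Mendel's laws arise in a similar way in Bernstein's problem
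on stationary quadratic maps \cite{Ly}.

The next section contains the definitions, the main theorem and the proof of its
easy half. The network is derived in Section 3. Networks with positive parameters
are classified in Section 4, and the others in Section 5. In Section 6 we finish
the proof and write out the case of two variables.

\section{Preliminary and the main result}

\subsection{Classical weights}
Let $V\subset\ZZ^d$ be finite and let $W$ be a positive function on $V$. We denote
by $\Pi_n(V)$ the space of restrictions to $V$ of polynomials of degree at most $n$.

\begin{definition}\label{def:cl}
The pair $(V,W)$ is called classical if some operator \eqref{eq:D} has the
following properties.
\begin{enumerate}
\item $\CD$ is self-adjoint: for $x\in V$ we have $c_s(x)=0$ if $x+s\notin V$, and
$W(x)c_s(x)=W(x+s)c_{-s}(x+s)$ if $x+s\in V$.
\item $\CD$ is elliptic: $c_s\ge0$ on $V$, and any two points of $V$ are joined by
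steps $x\to x+s$ with $c_s(x)>0$.
\item Each $\Pi_n(V)$ has a basis of eigenfunctions of $\CD$.
\end{enumerate}
\end{definition}

Conditions (1) and (2) say that $\CD$ generates an irreducible Markov chain that is
reversible for $W$. By (1), the bases in (3) can be taken to consist of orthogonal
polynomials, and (3) holds exactly when $\CD$ preserves every $\Pi_n(V)$. Since
$\deg c_s\le2$, this is the case if
\begin{equation}\label{eq:drift}
   \sum_{s\in S}c_s(x)\,s\quad\text{has degree at most }1.
\end{equation}
Conversely, (3) for $n=1$ implies \eqref{eq:drift} if $V$ lies on no quadric.

Some assumption on the size of $V$ is needed, since on a very small set every
function is a polynomial of low degree.

\begin{definition}\label{def:large}
The set $V$ is called a large polytope if it consists of the lattice points of a
bounded polyhedron $\{x:y_k(x)\ge0,\ k\in K_0\}$, where the $y_k$ are integral
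affine functions with distinct primitive linear parts, and
\begin{enumerate}
\item[(a)] for $k\in K_0$ and $m=0,1,2$, a polynomial of degree at most two that
vanishes on $V\cap\{y_k=m\}$ vanishes on the hyperplane $\{y_k=m\}$;
\item[(b)] $V$ contains a lattice cube of side $R(S)$, a constant that depends only
on $S$ and is fixed in the proof of Proposition \ref{prop:factor}.
\end{enumerate}
\end{definition}

All sufficiently large dilates of a $d$-dimensional lattice polytope qualify.

\subsection{Mendelian weights}
A \emph{population} is given by the following finite data. There is a set of
\emph{alleles}, partitioned into \emph{loci} of at least two alleles each, and a
set of \emph{types}. A type $\tau$ has a ploidy $m_{\tau,L}\in\NN_0$ at each locus
$L$. It \emph{carries} $L$ if $m_{\tau,L}>0$ and is \emph{haploid} at $L$ if
$m_{\tau,L}=1$. A \emph{genotype} is a pair $(\tau,\nu)$, where $\nu$ assigns a
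number $\nu_p\in\NN_0$ to each allele and $\sum_{p\in L}\nu_p=m_{\tau,L}$ for
all $L$. Each genotype has one or more \emph{labels} $k$, with probabilities
$\pi_k>0$ that add up to $1$.

Some types may be declared \emph{P\'olya types}, subject to the following rule.

\medskip\noindent
{\bf (P)} A P\'olya type carries a single locus $L$, is haploid at $L$, and has one
label for each genotype. Exactly one other type carries $L$. That type is not
P\'olya and is haploid at $L$. It carries at most one further locus; it is haploid
there, and no P\'olya type carries that locus.
\medskip

Let $K$ be the set of all labels and $K_-$ the set of labels of P\'olya types. Write
$\nu(k)$ for the allele vector of $k$ and $\nu(k)!=\prod_p\nu_p(k)!$. A vector
$y\in\RR^K$ has \emph{type totals} $\sum_{k\text{ of type }\tau}y_k$ and
\emph{allele totals} $N_p=\sum_k\nu_p(k)y_k$. Let $E_K$ be the subspace on which all
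these totals vanish.

\begin{definition}\label{def:mendel}
Let $\CZ$ be a subgroup of finite index in $E_K\cap\ZZ^K$, let
$K_0\subset K\setminus K_-$, and let $y^0\in\RR^K$ have integer coordinates on
$K_0$. Assume that
$$
   V=\{y\in y^0+\CZ:\ y_k\ge0\text{ for }k\in K_0\}
$$
is finite and nonempty, and that on $V$ we have $y_k<0$ for $k\in K_-$ and $y_k>-1$
for $k\notin K_-$. Put
\begin{equation}\label{eq:W}
  W(y)=\prod_{k\notin K_-}\frac{(\pi_k/\nu(k)!)^{y_k}}{\Gamma(y_k+1)}
       \prod_{k\in K_-}\Gamma(-y_k).
\end{equation}
The pair $(V,W)$, carried to $\ZZ^d$ by an affine bijection $y^0+\CZ\to\ZZ^d$ and
with $W$ taken up to a constant factor, is called Mendelian. It is called full if
$\CZ=E_K\cap\ZZ^K$.
\end{definition}

One type with no loci and $d+1$ labels gives the Krawtchouk weight. Two haploid
types at one locus give the Hahn weight on the simplex if one of them is P\'olya,
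and the Hahn weights on polyhedra \cite{IX2} otherwise. Several haploid types at
one locus give the Fisher--Yates distribution, and one type of ploidy two gives
Levene's distribution \cite{Le}.

\begin{theorem}\label{thm:main}
{\rm(i)} If $(V,W)$ is classical and $V$ is a large polytope, then $(V,W)$ is
Mendelian. It is full unless some genotype has more than one label.

{\rm(ii)} Every full Mendelian pair is classical.
\end{theorem}

\begin{proof}[Proof of {\rm(ii)}]
Put $\omega_L=-1$ if a P\'olya type carries $L$ and $\omega_L=2$ otherwise. Let
$p\ne q$ be alleles of a locus $L$ and let $k,l\in K$. Let $k'$ be a label of the
genotype obtained from that of $k$ by replacing one $p$ by $q$, and $l'$ a label of
the genotype obtained from that of $l$ by replacing one $q$ by $p$. For every such
choice give the shift $e_{k'}+e_{l'}-e_k-e_l$ the coefficient
$$
   \omega_L\,\nu_p(k)\nu_q(l)\,\pi_{k'}\pi_{l'}\,y_k(y_l-\delta_{kl}).
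$$
The sum in \eqref{eq:drift} is then
$2\sum\omega_L\nu_p(k)\pi_{k'}y_k(N_q-\nu_q(k))(e_{k'}-e_k)$. It is affine because
$N_q$ is constant on $V$.

We make two changes that preserve \eqref{eq:drift}. If a move merely interchanges
the genotypes of $k$ and $l$, we replace it by the two shifts $e_{l'}-e_k$ and
$e_{k'}-e_l$, each with the same coefficient. For labels $k\ne k'$ of one genotype,
we add $M\pi_{k'}y_k$ to the coefficient of $e_{k'}-e_k$, where $M$ is large. The
total coefficient of this shift is now $\pi_{k'}y_k$ times a function of the
genotype counts, which is the same for all labels of the genotype and is positive
on $V$.

Condition (1) follows from \eqref{eq:W} and the identity
$\nu_p(k)/\nu(k)!=\nu_q(k')/\nu(k')!$. Consider one of the remaining moves with
$\omega_L=-1$. By (P), either it has exactly one negative factor $y_k$, or it takes
place in a type with two haploid loci $L,L'$ and coincides with a move at $L'$,
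where $\omega_L+\omega_{L'}=1$. So every move between two points of $V$ has a
positive coefficient.

After adding suitable constants to the coordinates outside $K_0$, the set $V$
consists of all nonnegative integer vectors with given totals. Any two of these
are joined by exchanges of alleles and changes of labels. This proves (2).
\end{proof}

\section{Self-adjoint equations and reaction networks}

In this section $(V,W)$ is classical and $V$ is a large polytope.

\subsection{The coefficients and the weight function}
For an affine function $y_k$ we write $s_k=y_k(x+s)-y_k(x)$ and
$s_k^\pm=\max(\pm s_k,0)$. Let $[y]_m=y(y-1)\cdots(y-m+1)$.

\begin{proposition}\label{prop:factor}
The family $(y_k)_{k\in K_0}$ extends to a finite family $(y_k)_{k\in K}$ of
nonconstant affine functions with integral linear parts, such that
\begin{equation}\label{eq:cs}
  c_s(x)=\kappa_s(x)\prod_{k\in K}z_k^{-s_k^-}[y_k]_{s_k^-},\qquad
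  \kappa_s(x)=\kappa_{-s}(x+s).
\end{equation}
Here the $z_k$ are nonzero real numbers, positive for $k\in K_0$. The polynomial
$\kappa_s$ is a positive constant unless $\sum s_k^+=\sum s_k^-=1$. On $V$ we have
$y_k>-1$ if $z_k>0$ and $y_k<0$ if $z_k<0$, and
\begin{equation}\label{eq:Wz}
  W=\mathrm{const}\cdot\prod_{z_k>0}\frac{z_k^{y_k}}{\Gamma(y_k+1)}
     \prod_{z_k<0}|z_k|^{y_k}\Gamma(-y_k).
\end{equation}
\end{proposition}

\begin{proof}
By (1) and (a), $c_s=g_s\prod_{k\in K_0}[y_k]_{s_k^-}$ with a polynomial $g_s$.
The product is not constant, since the polytope is bounded. Hence $\deg g_s\le1$.
The function $U=W\prod_{K_0}y_k!$ satisfies $U(x)g_s(x)=U(x+s)g_{-s}(x+s)$ for
$x,x+s\in V$.

The set $S$ generates $\ZZ^d$, with finitely many defining relations. Multiplying
the last equation along the closed walk given by such a relation, we get a
polynomial identity of bounded degree. It holds at the points of the cube in (b)
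that are not near its boundary. We call these points the \emph{bulk}. We take
$R(S)$ so large that the identities hold everywhere, and that the bulk still
contains a cube after it is shrunk by the length of any shift. Then
$\rho_s(x)=g_s(x)/g_{-s}(x+s)$ extends to rational functions $\rho_v$,
$v\in\ZZ^d$, with
$$
   \rho_{v+w}(x)=\rho_v(x)\rho_w(x+v).
$$

Let $H$ be a hyperplane and $O$ the set of its integer translates, which we regard
as a nonzero free quotient of $\ZZ^d$. If $H+v=H$, the last equation shows that
$\rho_v$ has the same order along every member of $O$, so this order is zero.
Therefore $\mu(H+v)=\operatorname{ord}_H\rho_v$ is a well-defined function on $O$,
and $\operatorname{ord}_{H'}\rho_s=\mu(H'+s)-\mu(H')$ for $H'\in O$. For each $s$
this difference is $1$ at most once, $-1$ at most once, and zero otherwise.
Suppose that $\mu$ is not constant. We claim that $O\cong\ZZ$ and that each
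$s\in S$ has image $0$ or $\pm1$ in $O$.

Assume the contrary. Then $\mu$ is constant outside a finite set. This is clear if
$O$ has rank at least two. In rank one it follows by summing the differences for an
$s$ whose image has absolute value at least $2$. So for each $s$ with nonzero image,
$\mu$ is a constant plus or minus the indicator of a finite progression with
difference $s$. There are two such images that are neither equal nor opposite.
Hence the progression is a single hyperplane $\{\phi=0\}$, with $\phi$ affine.

Let $S'$ be the set of shifts that change $\phi$. Either $g_s=a_s\phi(x)$ for all
$s\in S'$, or $g_s=a_s\phi(x+s)$ for all $s\in S'$. Since $g_s\ge0$ on the bulk,
the constants $a_s$ have one sign. Each $s\in S'$ lowers a single $y_{A(s)}$,
$A(s)\in K_0$, by one and raises $y_{A(-s)}$ by one. Write
$\phi=\sum_{K_0}f(k)y_k+\mathrm{const}$ and put
$$
   Qf(k)=\sum_{s\in S',\,A(s)=k}a_s\,[f(A(-s))-f(k)].
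$$
Since $\CD\phi$ is affine, $\sum_kQf(k)y_k$ is constant. So $Qf$ is constant on
each component of the graph with edges $\{A(s),A(-s)\}$, $s\in S'$. It has weakly
opposite signs at a maximum and a minimum of $f$, so it is zero, and then $f$ is
constant on each component. Thus $S'$ does not change $\phi$, which is absurd.
This proves the claim.

For each jump of $\mu$ in each orbit we introduce an affine function $y_k$,
$k\in K_1$, such that $\mu(\{y_k=-1\})=\mu(\{y_k=0\})+1$, these being the two
adjacent hyperplanes. Put $K=K_0\cup K_1$. Then $|s_k|\le1$ for $k\in K_1$, and
$$
  \rho_s=\xi(s)\prod_{k\in K_1,\,s_k=-1}y_k\Big/\prod_{k\in K_1,\,s_k=1}(y_k+1)
$$
with a real character $\xi$ of $\ZZ^d$.

If $k\in K_1$ and $s_k=-1$, then $c_s=a\,y_Ay_k$ with $A\in K_0$ and $a$ constant.
As $ay_k\ge0$ on the bulk, the sign of $a$ depends only on $k$. We take it as the
sign of $z_k$. Every step of the chain that lowers $y_k$ starts at a point where
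$z_ky_k>0$. Since $V$ is connected, the stated bounds on $y_k$ follow.

Choose the $|z_k|$, $k\in K$, so that $\prod|z_k|^{s_k}=|\xi(s)|$, and define
$\kappa_s$ by the first equation in \eqref{eq:cs}. Then
$\kappa_s(x)=\pm\kappa_{-s}(x+s)$, and the sign is $+$ because both are
nonnegative on the bulk. The assertion on constancy follows from $\deg c_{\pm s}\le2$.
Finally, \eqref{eq:Wz} follows from (1) and (2).
\end{proof}

\subsection{The network}
Let $E_K\subset\RR^K$ be the span of the vectors $(s_k)_{k\in K}$, $s\in S$. Let
$a_k$ be the class of $e_k$ in $\RR^K/E_K$, and let $\CA$ be the set of distinct
vectors among the $a_k$. Since the polytope is bounded, a positive combination of
all $y_k$, $k\in K_0$, is constant. This gives a linear function that is positive on
$a_k$ for $k\in K_0$ and zero for $k\in K_1$. The $a_k$, $k\in K_1$, are linearly
independent, because no nonzero vector of $E_K$ vanishes on $K_0$. In particular
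$0\notin\CA$, and $a_k=a_l$ with $k\ne l$ occurs only within $K_0$.

For $i\in\CA$ put $z_i=\sum_{a_k=i}z_k\ne0$, and let
\begin{equation}\label{eq:E}
   E=\Big\{y\in\RR^\CA:\ \sum_iy_i\,i=0\Big\}.
\end{equation}
The vectors $\bar s=\sum_ks_ke_{a_k}$ span $E$. With $u_i=y_i/z_i$ define
$$
  F(y)=\frac12\sum_{s\in S,\ \bar s\ne0}\kappa_s
     \Big(\prod_ku_{a_k}^{s_k^-}-\prod_ku_{a_k}^{s_k^+}\Big)\bar s .
$$
All $\kappa_s$ here are positive constants. A vector $y\in E$ lifts to the vector
$(z_ku_{a_k})_k$ of $E_K$. Evaluating the quadratic part of \eqref{eq:drift} at this
lift shows that the quadratic part of $F$ vanishes on $E$.

\begin{lemma}\label{lem:hom}
Some linear function equals $1$ on $\CA$, and the vectors $\bar s$ generate
$E\cap\ZZ^\CA$.
\end{lemma}

\begin{proof}
Identify the lattice generated by $\CA$ with $\ZZ^n$. The map $F$ is affine on each
complex fibre $\{y:\sum y_i\,i=w\}$. Its linear part $M_w$, an endomorphism of
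$E\otimes\CC$, is polynomial in $w$. Also $F$ vanishes at $y(t)=(z_it^i)_i$ for
$t\in(\CC^*)^n$.

The map $w(t)=\sum z_it^i\,i$ is dominant. Indeed, by the Cauchy--Binet formula its
logarithmic Jacobian $\det\sum z_it^i\,i\,i^T$ is a sum of nonzero monomials indexed
by the bases in $\CA$, and a generic linear function attains its smallest sum on a
single basis. Take a positive $t$ where this Jacobian is nonzero. For $y\in E$,
$$
  M_{w(t)}y=-\sum_s\gamma_s\langle\bar s,y/y(t)\rangle\,\bar s
  \qquad\text{with }\gamma_s>0 .
$$
If this vanishes, then $y/y(t)$ is orthogonal to $E$. It is then a linear function
in the kernel of the Jacobian matrix, so $y=0$. Hence $M_w$ is invertible for
generic $w$, and a generic fibre contains only one zero of $F$. Thus $t$ is a
rational function of $w$.

The rational function $P=\sum z_it^i$ of $w$ satisfies
$dP=\sum_\alpha w_\alpha\,dt_\alpha/t_\alpha$. Its partial derivatives therefore
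have at most simple poles and degree at most $0$. So $P$ has no poles, and
$P=c(w)+\mathrm{const}$ with $c$ linear. Comparing the coefficients of $t^i$ gives
$c(i)=1$.

Finally, let $\chi\in(\CC^*)^\CA$ satisfy $\chi^{\bar s}=1$ for all $s$. The points
$(\chi_iz_it^i)_i$ are zeros of $F$, and they also meet a generic fibre. So
$\chi_i=t^i$ for some $t$, and $\chi$ is trivial on $E\cap\ZZ^\CA$.
\end{proof}

By the lemma, all monomials of $F$ are quadratic. We have arrived at the following
object.

\begin{definition}
A network consists of a finite spanning subset $\CA$ of a real vector space, lying
in a hyperplane that misses the origin; real numbers $z_i\ne0$ for $i\in\CA$; and a
set of reactions $i+j\rl k+l$, each with a constant $\kappa>0$, where $i+j=k+l$ and
$\{i,j\}\ne\{k,l\}$. We require:
\begin{enumerate}
\item[(N1)] The reaction vectors $e_k+e_l-e_i-e_j$ span the space $E$ in \eqref{eq:E}.
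\item[(N2)] The following sum over all reactions vanishes on $E$:
$$
 F(y)=\sum\kappa\Big(\frac{y_iy_j}{z_iz_j}-\frac{y_ky_l}{z_kz_l}\Big)
      (e_k+e_l-e_i-e_j).
$$
\item[(N3)] The set $\CA_-=\{i:z_i<0\}$ is linearly independent, each of its elements
occurs in a reaction, and some linear function $c_+$ is zero on $\CA_-$ and positive
on $\CA_+=\CA\setminus\CA_-$.
\end{enumerate}
The network is called positive if $\CA_-$ is empty.
\end{definition}

We record some facts that hold for every network. By (N1), a function on $\CA$ is
linear if and only if every reaction conserves it. For a function $c$ on $\CA$ we
write $c(y)=\sum c(i)y_i$; this form vanishes on $E$ if and only if $c$ is linear.
For linear $\theta$ we may \emph{rescale} $z_i$ to $z_ie^{\theta(i)}$ and adjust the
constants $\kappa$ so that $F$ does not change.

Put $r(i,j)=\partial_i\partial_jF$, extended bilinearly. Let $r(i,j;k)$ be its
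$k$-th component, taken to be zero for $k\notin\CA$. Then
\begin{gather}
  r(y,y')=0\quad\text{for }y,y'\in E,\label{eq:iso}\\
  r(i,j;k)=r(i,j;i+j-k),\label{eq:sym}\\
  \sum_{i+j=\sigma}z_iz_j\,r(i,j)=0\quad\text{for every }\sigma.\label{eq:bal}
\end{gather}
By \eqref{eq:iso}, $j\mapsto r(y,j;k)$ is linear for $y\in E$. For $k\notin\{i,j\}$,
the number $r(i,j;k)$ is nonzero exactly when a reaction of the pair $i,j$ produces
$k$, and it then has the sign of $z_iz_j$. The number $r(i,j;i)$ is nonzero exactly
when the pair reacts, and it then has the opposite sign.

A \emph{vertex} is a vertex of the convex hull of $\CA$. A vertex does not react
with itself. A \emph{conserved simplex} is a nonempty linearly independent set
$T\subset\CA$ whose indicator $\one_T$ is linear. Such a set is a face, its
elements are vertices, and no pair in $T$ reacts. A reaction involving $T$ has the
form $t+i\rl t'+i'$ with $t,t'\in T$ and $i,i'\notin T$.

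These reactions divide $T$ into connected \emph{classes}, and each class is again a
conserved simplex. If $T$ is a single class, then $T-T$ lies in the span of
$\CA\setminus T$, and the restrictions to $T$ of the vectors of $E$ are all the
vectors with sum zero.

\section{Positive networks}

\subsection{Roots}
Call a vector $\delta$ a \emph{half-root} of $\CA$ if there is a linear function
$n_\delta$ with $n_\delta(\delta)=-1$ and $n_\delta(\CA)\subset\NN_0$, such that
$j+\delta\in\CA$ whenever $j\in\CA$ and $n_\delta(j)>0$. Then $n_\delta(j)$ is the
number of successive steps $\delta$ that can be taken from $j$ within $\CA$. Call
$\delta$ a \emph{root} if both $\pm\delta$ are half-roots. An \emph{exchange along}
$\delta$ is a relation $i+(j+\delta)=(i+\delta)+j$ among elements of $\CA$; we
identify it with a vector of $E$.

Half-roots will come from the following remark, which holds because $\CA$ is finite.

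\medskip\noindent
$(*)$ \emph{Let $c$ be linear and not identically zero on $\CA'\subset\CA$. Suppose
that $j\in\CA'$ and $c(j)\ne0$ imply $j+\delta\in\CA'$. Then $c(\delta)\ne0$, and
$-c(j)/c(\delta)$ is the number of steps $\delta$ that can be taken from $j$
within $\CA'$.}

\begin{lemma}\label{lem:half}
If $\delta,\epsilon$ are half-roots and $n_\epsilon(\delta)<0$, then
$n_\epsilon=n_\delta$.
\end{lemma}

\begin{proof}
The number $n_\epsilon(\delta)$ is an integer and
$n_\epsilon(j+n_\delta(j)\delta)\ge0$, so $n_\epsilon\ge n_\delta$ on $\CA$. Hence
$n_\delta$ vanishes at $j+n_\epsilon(j)\epsilon$. Taking $n_\delta(j)>0$ gives
$n_\delta(\epsilon)<0$, and so $n_\delta\ge n_\epsilon$.
\end{proof}

\begin{proposition}\label{prop:geno}
Let $\CR=-\CR$ be a set of roots whose exchanges span $E$. Then $\CA$ is the set of
genotypes of a population whose alleles are the distinct functions $n_\delta$,
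$\delta\in\CR$. The linear functions on $\CA$ are spanned by these and by the
indicators of the types.
\end{proposition}

\begin{proof}
Denote the distinct functions by $\nu_p$. By Lemma \ref{lem:half}, a step along
$\delta\in\CR$ lowers $n_\delta$ by one, raises $n_{-\delta}$ by one and fixes the
other $\nu_p$. So $\delta$ is an edge from one allele to another. Let the loci be
the components of this graph.

A closed walk from $p$ can be applied repeatedly to any $j$ with $\nu_p(j)>0$, so its
roots add up to zero. Hence there are vectors $x_p$ such that an edge from $p$ to
$q$ equals $x_q-x_p$. Let the types be the classes of $\CA$ under steps along $\CR$.
On a type, the vector $j-\sum\nu_p(j)x_p$ and the sums $\sum_{p\in L}\nu_p(j)$ are
constant, and every allele vector with these sums is reached. This identifies
$\CA$ with the set of genotypes. It also shows that every linear function is of the
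stated form. The indicator of a type is conserved by all exchanges along $\CR$, so it
is linear.
\end{proof}

In the rest of this section the network is positive, and $\Sigma$ is the union of
all conserved simplices. Put $z^0_j=\prod1/n(j)!$, where $n$ runs over the distinct
functions $n_\delta$ of all roots. By Lemma \ref{lem:half},
\begin{equation}\label{eq:z0}
   n_{-\delta}(j+\delta)\,z^0_{j+\delta}=n_\delta(j)\,z^0_j
\end{equation}
for a root $\delta$ and $j,j+\delta\in\CA$. Call a reaction \emph{regular} if it is
an exchange along a root and conserves $\log(z/z^0)$. We will show that the regular
reactions span $E$.

\subsection{Vertices outside the conserved simplices}
Let $o$ be a vertex. Call $k$ a \emph{top} at $o$ if the pair $o,k$ reacts. For
$b\in\CA$ write $\delta_b=b-o$, and put $G(i,j)=r(i,j;o)$.

Let $\theta$ be a linear function that is injective on $\CA$ and smallest at $o$.
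Call $i$ \emph{$\theta$-dependent} if it lies in the span of the elements with
smaller $\theta$. The other elements form a basis that contains $o$. Every top is
$\theta$-dependent.

\begin{lemma}\label{lem:dep}
If $i$ and $j$ are $\theta$-dependent, then $G(i,j)=0$.
\end{lemma}

\begin{proof}
Take $y,y'\in E$ whose $\theta$-largest terms are $e_i$ and $e_j$, and put
$k=i+j-o$. By \eqref{eq:iso} and \eqref{eq:sym},
$\sum y_ay'_{a'}r(a,a';a+a'-k)=0$. In every term other than $(a,a')=(i,j)$ we have
$\theta(a+a'-k)<\theta(o)$, so that term vanishes.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $o\notin\Sigma$ be a vertex. There is a set $B\subset\CA\setminus\{o\}$ such
that $B^+=B\cup\{o\}$ is independent and contains no top, each $\delta_b$ with
$b\in B$ is a half-root, and
\begin{equation}\label{eq:Fo}
   F_o(y)=\sum_{b\in B}\kappa_b\,y_b\,n_b(y)-y_o\,\alpha(y).
\end{equation}
Here $n_b=n_{\delta_b}$ and $\kappa_b>0$. The function $\alpha$ is linear and
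nonnegative on $\CA$, with $\alpha(o)=0$ and $\alpha(b)=\kappa_bn_b(o)>0$. If
$\alpha(k)>0$, then $k-\delta_b\in\CA$ for some $b\in B$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dep}, the basis defined by $\theta$ contains a set that meets
every pair producing $o$. Let $B$ be a minimal such set. By minimality, each
$b\in B$ has a partner $j_b$ with $G(b,j_b)>0$ and either $j_b\notin B^+$ or
$j_b=b$. We can write
\begin{equation}\label{eq:beta}
   F_o(y)=\sum_{b\in B^+}y_b\,\beta_b(y),
\end{equation}
where necessarily $\beta_b(j)=G(b,j)$ for $j\notin B^+$ and
$\beta_b(b')+\beta_{b'}(b)=G(b,b')$ for $b,b'\in B^+$.

We first show that the $\beta_b$ can be chosen linear. Suppose that the forms $y_b$,
$b\in B^+$, are independent on $E$. Since $F_o$ vanishes on $E$, we have
$\beta_b(y)=\sum w_{bb'}y_{b'}$ on $E$ with $w$ antisymmetric, and it suffices to
subtract these sums.

Otherwise some linear $c\ne0$ is supported in $B^+$. The reaction of $b$ with $j_b$
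conserves it, so $c(b)=c(o)$ if $b$ has a partner outside $B^+$, and $c(b)=c(o)/2$
if it has none. Thus $c$ is unique up to a factor and has no zero on $B^+$. As
$o\notin\Sigma$, it is not constant there. So some $b_1\in B$ has no partner outside
$B^+$, and $\beta_{b_1}$ is supported in $B^+$. Eliminating $y_{b_1}$ gives
$$
  F_o(y)=\sum_{b\in B^+\setminus\{b_1\}}y_b\beta'_b(y)+c(y)\beta_{b_1}(y)/c(b_1).
$$
The previous argument applies to the sum. The last term is already of the required
form.

Now let the $\beta_b$ be linear and let $b\in B$. On
$\CA'=(\CA\setminus B^+)\cup\{b\}$ we have $\beta_b\ge0$, and $\beta_b(j)>0$ implies
that $j+\delta_b$ is a top. By $(*)$, $\kappa_b=-\beta_b(\delta_b)>0$, and
$n_b=\beta_b/\kappa_b$ counts steps on $\CA'$. The conditions for a half-root then
hold at $o$ as well. They hold at $b'\in B\setminus\{b\}$ if $G(b,b')>0$, since
$b'+\delta_b$ is then a top.

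Suppose that $G(b,b')=0$. We show that $n_b(b')=0$. If not, we may assume by symmetry
that $n_b(b')<0$, so that $n_b(\delta_{b'})<-1$. Taking $n_{b'}(j)$ steps
$\delta_{b'}$ from $j$ shows that
$$
  n_b(j)>n_{b'}(j)\quad\text{if }n_{b'}(j)>0\text{ and }
  j\in(\CA\setminus B^+)\cup\{b'\}.
$$
For $j=j_{b'}$ this gives $j\ne b'$. It also shows that $n_{b'}$ vanishes at
$j+n_b(j)\delta_b$. Hence $n_{b'}(\delta_b)=-n_{b'}(j)/n_b(j)$ lies strictly between
$-1$ and $0$. This is impossible, since $n_{b'}(j)$ and $n_{b'}(j+\delta_b)$ are
integers.

Put $\alpha=-\beta_o$. Its values on $B^+$ follow from $G(o,o)=G(o,b)=0$. Outside
$B^+$ it is positive on the tops and zero elsewhere.
\end{proof}

\begin{proposition}\label{prop:vertex}
Every reaction involving a vertex $o\notin\Sigma$ is regular.
\end{proposition}

\begin{proof}
Each such reaction is an exchange along some $\delta_b$, $b\in B$. Let $\CA_0$ be the
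zero set of $\alpha$ in $\CA$.

\medskip\noindent
{\bf Step 1}. \emph{The $\delta_b$ are independent modulo the span of $\CA_0$.}
Otherwise some $b\in B$ is $\theta'$-dependent for $\theta'=M\alpha+\theta$ with $M$
large. Since $G(b,j)\ge\kappa_bn_b(j)$ for $j\ne o$, Lemma \ref{lem:dep} shows that
the support of $n_b$ contains no $\theta'$-dependent element. If $n_b(j)\ge2$, this
support contains $j+\delta_b$, which is a top or $b$. So $n_b$ is the indicator of a
conserved simplex containing $o$, a contradiction.

Hence there are linear functions $m_b$ that vanish on $\CA_0$ and are dual to the
$\delta_b$. By Lemma \ref{lem:cover} and induction on $\alpha(k)$, every $k\in\CA$
can be written as
$$
   k=\bar k+\sum_{b\in B}m_b(k)\delta_b,\qquad \bar k\in\CA_0,\quad m_b(k)\in\NN_0 .
$$

\noindent
{\bf Step 2}. \emph{Each $\delta=\delta_b$ is a root.} Let $n=n_b(o)$ and
$o'=o+n\delta$. The conditions $\bar k=o$ and $m_{b'}(k)=0$ for $b'\ne b$ define a
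face. It is the segment from $o$ to $o'$, so $o'$ is a vertex.

Let $n\ge2$. A linear indicator is constant on this segment, so $o'\notin\Sigma$.
Apply Lemma \ref{lem:cover} at $o'$ to the reaction $o+o'\rl b+(o'-\delta)$. It shows
that $-\delta$ or $-(n-1)\delta$ is a half-root. In the second case $1/(n-1)$ is an
integer, so the two cases coincide.

Let $n=1$, so that $o'=b$. Let $J$ be the support of $n_b$ without $o$. For $j\in J$
we have the reaction $b+j\rl o+(j+\delta)$. The set $\{b\}\cup(J+\delta)$ cannot be
both independent and disjoint from $J$, for then $n_b$ would be the indicator of a
conserved simplex containing $o$. A conserved simplex containing $b$ would miss $o$,
so it would contain $J+\delta$ and miss $J$. Hence $b\notin\Sigma$.

Let $B'$ be the set given by Lemma \ref{lem:cover} at $b$. The elements of $J$ are
tops at $b$. If $o\notin B'$, then $J+\delta\subset B'$, which has just been excluded.
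So $o\in B'$, and $-\delta$ is a half-root.

\medskip\noindent
{\bf Step 3}. \emph{The function $\zeta=z/z^0$.} The function $n_{-\delta_b}$ vanishes
wherever $m_b$ does, in particular on $\CA_0$ and on $B\setminus\{b\}$. So it equals
$m_b$. Rescale $z$ so that $\zeta_b=\zeta_o$, that is, $z_b=n_b(o)z_o$, for all
$b\in B$. We have $\alpha=\sum\kappa_bn_b(o)m_b$. By \eqref{eq:Fo} and \eqref{eq:z0},
the $o$-th component of \eqref{eq:bal} with $\sigma=o+k$ reads
$$
   \sum_{b:\,m_b(k)>0}\kappa_bn_b(o)m_b(k)\,(\zeta_{k-\delta_b}-\zeta_k)=0 .
$$
By induction, $\zeta_k=\zeta_{\bar k}$. So the exchanges along the $\delta_b$
conserve $\log\zeta$.
\end{proof}

\subsection{Reactions within the conserved simplices}

\begin{proposition}\label{prop:simplex}
A reaction $o+k\rl b+j$ with $o,k,b,j\in\Sigma$ is regular.
\end{proposition}

\begin{proof}
The four elements are distinct vertices. A conserved simplex that contains one of
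them contains exactly one from each side. We can therefore name them so that
$o,b\in T$ and $j,k\in T'$, where $T$ and $T'$ are conserved simplices, each a single
class. Put $\delta=b-o=k-j$ and $\epsilon=j-o=k-b$.

\medskip\noindent
{\bf Step 1}. \emph{$z_oz_k=z_bz_j$.} Apply \eqref{eq:iso} with $y=y'$ the reaction
vector. It gives
$$
   A:=r(b,j)+r(o,k)=A_++A_-,\qquad A_+=r(b,k),\quad A_-=r(o,j).
$$
By \eqref{eq:sym}, the equality $A(m)=A(o+k-m)$ becomes
$$
   A_+(m)+A_-(m)=A_+(m+\delta)+A_-(m-\delta).
$$
Thus $A_+(m+\delta)-A_-(m)$ has period $\delta$ and finite support, and it vanishes.

If the pair $o,j$ reacted, it would produce some $m\in T\setminus\{o\}$. Then
$m+\delta\in\CA$, hence $m+\delta\in T$, contrary to the independence of $T$. So
$A_-=A_+=A=0$. By positivity, the pairs $b,j$ and $o,k$ have no reaction other than
the given one. Now $A(o)=0$ is the assertion.

\medskip\noindent
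{\bf Step 2}. \emph{If $T+\epsilon\not\subset\CA$, then $\delta$ is a half-root.}
Let $t,t'$ run over $T\setminus\{o\}$. We have
$F_o=\sum y_t\beta_t(y)-y_o\alpha(y)$, where $\beta_t$ and $\alpha$ are nonnegative
functions that vanish on $T$. On $E$ we have $y_o=-\sum y_t$, and the $y_t$ are
independent. So there are linear functions $\gamma_t$ with
$\gamma_t=\beta_t+\alpha$ off $T$, such that $\gamma_t(o)=0$ and
$w_{tt'}=\gamma_t(t')$ is antisymmetric.

The function $c=\gamma_t-\gamma_{t'}$ equals $\beta_t-\beta_{t'}$ off $T$, and
$c(\delta_t)=c(\delta_{t'})=w_{tt'}$. From a point off $T$ we can take the step
$\delta_t$ if $c>0$ there, and the step $\delta_{t'}$ if $c<0$. If $w_{tt'}\le0$, the
second kind of step could be repeated forever, so $c\ge0$ off $T$. Let $N_t(i)$ be
the number of steps $\delta_t$ that can be taken from $i\notin T$. By $(*)$,
\begin{equation}\label{eq:N}
   \beta_t-\beta_{t'}=-w_{tt'}N_t\quad\text{off }T,\qquad\text{if }w_{tt'}\le0 .
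\end{equation}
In particular, if $w_{tt'}<0$, then $N_t$ extends linearly to the span of
$\CA\setminus T$, with $N_t(\delta_t)=N_t(\delta_{t'})=-1$.

By assumption, $\beta_t(j)=0<\beta_b(j)$ for some $t$. So $w_{bt}<0$ and $N_b$ is
linear. We claim that $N_b(\delta_{t'})=-1$ for every $t'$. This is clear if $t'=b$
or $w_{bt'}<0$. Otherwise $\beta_{t'}\ge\beta_b$, so $w_{t't}<0$. By \eqref{eq:N},
both $\beta_{t'}-\beta_b$ and $\beta_{t'}-\beta_t$ are multiples of $N_{t'}$, and
hence so is $N_b$. Evaluating at $\delta_t$ gives $N_b=N_{t'}$, which proves the
claim. Adding a multiple of $\one_T$, we extend $N_b$ to a linear function that is $1$
at $o$ and $0$ on the rest of $T$. So $\delta$ is a half-root.

\medskip
Interchanging $o$ with $b$ and $j$ with $k$, we see that $\delta$ is a root if
$T+\epsilon\not\subset\CA$. By symmetry the same holds if
$T'-\epsilon\not\subset\CA$. In the remaining case $\epsilon$ is a root, with
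$n_\epsilon=\one_T$ and $n_{-\epsilon}=\one_{T'}$. By \eqref{eq:z0}, a step along a
root between two vertices does not change $z^0$. With Step 1, this shows that the
reaction is regular.
\end{proof}

\subsection{The structure of positive networks}

\begin{theorem}\label{thm:pos}
In a positive network the exchanges along roots span $E$, and $\log(z/z^0)$ is linear.
\end{theorem}

\begin{proof}
Let $f$ be a function on $\CA$ conserved by all regular reactions. It suffices to
show that every reaction conserves $f$. Put $\Phi(i,j)=\sum_kf(k)r(i,j;k)$. Since
$$
  \sum_{i,j}z_iz_jf(j)\Phi(i,j)=-\sum\kappa\,[f(k)+f(l)-f(i)-f(j)]^2,
$$
where the second sum is over all reactions, it suffices to show that $\Phi=0$.

Let $c$ be the sum of the indicators of all conserved simplices. Its zero set
$\CA_1=\CA\setminus\Sigma$ is a face; let $X$ be its span. By Proposition
\ref{prop:vertex}, $\Phi(v,\cdot)=0$ for each vertex $v\in\CA_1$. Any $i\in\CA_1$ is
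a convex combination of these vertices. So \eqref{eq:iso} shows that $\Phi(i,\cdot)$
is linear, and this linear function vanishes on $X$.

Suppose that $\Phi(i,j)\ne0$ for some $i\in\CA_1$, and take $c(j)$ minimal. Then
$j\in\Sigma$. By linearity and minimality, $j$ is not congruent modulo $X$ to a sum
of two elements of $\Sigma$. Summing \eqref{eq:bal} over $\sigma\in j+X$ therefore
gives
$$
  \Big(\sum_{i\in\CA_1}z_i\Phi(i,j)e^{\theta(i)}\Big)
  \Big(\sum_{j'\in\CA\cap(j+X)}z_{j'}e^{\theta(j')}\Big)=0
$$
for all linear $\theta$, which is impossible. So $\Phi$ is supported in
$\Sigma\times\Sigma$.

Suppose that $\Phi(t,t')\ne0$, and take $c(t+t')$ maximal. Some reaction
$t+t'\rl o+k$ does not conserve $f$. By Proposition \ref{prop:simplex} we may assume
that $k\in\CA_1$. Then $c(o)=c(t+t')$, so $\Phi(o,\cdot)=0$ by maximality. For the
reaction vector $y$ we get $0=\Phi(y,y)=2\Phi(t,t')$, a contradiction.
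\end{proof}

\section{Networks with negative elements}

\subsection{Reduction to a positive network}

\begin{lemma}\label{lem:neg}
The indicator of $\CA_-$ is linear.
\end{lemma}

\begin{proof}
By (N3), no pair in $\CA_-$ reacts. So we must exclude the \emph{bad} reactions
$h+k\rl b+j$ with $h\in\CA_-$ and $k,b,j\in\CA_+$. Put
$\Phi(i,i')=\sum_{h\in\CA_-}r(i,i';h)$. Then $\Phi\ge0$, and $\Phi$ is positive
exactly on the two sides of the bad reactions.

Suppose first that $k$ is a vertex in some bad reaction, with reaction vector $y$.
In $r(y,y;k)$ the pairs $(b,j)$ and $(h,k)$ give positive terms. The pairs $(b,b)$,
$(j,j)$, $(b,k)$ and $(j,k)$ give nonnegative terms. The pairs $(h,h)$ and $(k,k)$ do
not react. The pairs $(h,b)$ and $(h,j)$ cannot produce $k$, since
$c_+(k)=c_+(b)+c_+(j)$. This contradicts \eqref{eq:iso}. Hence $\Phi(h,v)=0$ for all
$h\in\CA_-$ and all vertices $v\in\CA_+$.

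Now choose a bad reaction with $c_+(k)$ maximal and, for this $k$, with $\Phi(h,k)$
maximal. Let $y=e_b+e_j-e_h-e_k$. Then $\Phi(k,\cdot)$ vanishes on $\CA_+$, so the
linear function $\Phi(y,\cdot)$ has the value $-\Phi(h,k)<0$ at $k$. It is at least
$-\Phi(h,k)$ on $\CA_-$ and nonnegative at the other vertices. This is impossible,
since $k$ is not in the convex hull of $\CA_-$.
\end{proof}

Thus $\CA_-$, if not empty, is a conserved simplex. Each of its classes has at least
two elements.

\begin{proposition}\label{prop:neg}
There are disjoint sets $\Lambda_t\subset\CA$, $t\in\CA_-$, with linear indicators
and $\Lambda_t\cap\CA_-=\{t\}$, such that for $t,t'$ in one class and $j\in\Lambda_t$,
$$
   \Lambda_{t'}=\Lambda_t+t'-t,\qquad z_{j+t'-t}/z_j=z_{t'}/z_t .
$$
In particular, $t'-t$ is a root for $t'\ne t$, and $n_{t'-t}=\one_{\Lambda_t}$.
\end{proposition}

\begin{proof}
For a set $\Lambda\subset\CA$ that meets $\CA_-$ and for linear $\theta$, put
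$$
  \lambda_\Lambda(\theta)=\sum_{\Lambda\cap\CA_+}z_ie^{\theta(i)}\Big/
      \sum_{\Lambda\cap\CA_-}|z_i|e^{\theta(i)} .
$$
After a generic rescaling, two of these functions that agree at $\theta=0$ agree
identically.

On the space of linear functions consider the forms
$Q_\pm(\phi,\psi)=\sum_{\CA_\pm}|z_i|\phi_i\psi_i$, where $\phi_i=\phi(i)$. Call
$\phi\ne0$ an eigenvector if $Q_+(\phi,\cdot)=\lambda Q_-(\phi,\cdot)$ with
$0<\lambda<\infty$. This means that the vector $y^\phi$, with entries $z_i\phi_i$ on
$\CA_+$ and $\lambda z_i\phi_i$ on $\CA_-$, lies in $E$.

The two forms can be diagonalized simultaneously. The kernel of $Q_+$ is spanned by
the indicators of the classes of $\CA_-$. Hence the restrictions of the eigenvectors
to $\CA_-$ span the space $Y$ of functions whose $|z|$-mean is zero on each class.

For two eigenvectors $\phi,\psi$ with eigenvalues $\lambda,\lambda'$, pair the
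equation $r(y^\phi,y^\psi)=0$ with the product $\phi\psi$. This gives
\begin{equation}\label{eq:sum}
   \sum\kappa\,\Delta\,\Delta'=0,
\end{equation}
where for a reaction $i+j\rl k+l$, with $u=y^\phi/z$ and $v=y^\psi/z$,
$$
  \Delta=\phi_k\psi_k+\phi_l\psi_l-\phi_i\psi_i-\phi_j\psi_j,\qquad
  \Delta'=u_iv_j+u_jv_i-u_kv_l-u_lv_k .
$$
Since $\phi$ and $\psi$ are conserved, $\Delta'=\Delta$ for reactions within $\CA_+$.
For the other reactions, $\Delta'=\lambda\Delta$ if $\lambda=\lambda'$.

Take $\psi=\phi$. Then every $\Delta$ vanishes, so
$\{\phi_i,\phi_j\}=\{\phi_k,\phi_l\}$ in every reaction. Thus each level set
$\Lambda$ of $\phi$ has a linear indicator. If $\phi\ne0$ on $\Lambda$, the equation
$\one_\Lambda(y^\phi)=0$ gives $\lambda_\Lambda(0)=\lambda$. So $\lambda_\Lambda$ is
the same function for all these level sets.

Its logarithmic derivative at $0$ is
$(Q_+-\lambda Q_-)(\one_\Lambda,\cdot)/m_\Lambda$, where
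$m_\Lambda=\sum_{\Lambda\cap\CA_+}z_i>0$, and it has the value $-1$ on $\one_{\CA_-}$.
It follows that the differences
$\one_\Lambda/m_\Lambda-\one_{\Lambda'}/m_{\Lambda'}$ are eigenvectors and that $\phi$
is a combination of them. We call them \emph{elementary}. Two distinct values of an
elementary eigenvector have a nonpositive product.

Now let $\phi,\psi$ be elementary. In a given reaction, each of them is constant along
one of the two matchings between the sides. If they share a matching, then $\Delta=0$.
Otherwise name the elements so that $i,k$ are the negative ones, if there are any.
Interchanging $\phi$ and $\psi$ if necessary, we have
$\phi_i=\phi_k\ne\phi_j=\phi_l$ and $\psi_i=\psi_l\ne\psi_j=\psi_k$. Then
$$
   \Delta=(\phi_j-\phi_i)(\psi_i-\psi_k)\ne0 .
$$
If $i,k\in\CA_-$, then $\Delta'=(\lambda'\phi_j-\lambda\phi_i)(\psi_i-\psi_k)$, which
has the sign of $\Delta$ because $\phi_i\phi_j\le0$. So $\Delta\Delta'>0$ whenever no
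matching is shared, and \eqref{eq:sum} excludes this.

Therefore each reaction has a matching that serves for all elementary eigenvectors.
Their joint level sets thus have linear indicators. Let $\Lambda_t$ be the one that
contains $t$. It contains no other negative element, since $Y$ separates the points
of $\CA_-$.

If $\phi$ is elementary and $\phi_t\ne0$, then $\one_{\Lambda_t}(y^\phi)=0$ shows that
its eigenvalue is $\lambda_{\Lambda_t}(0)$. So on $\CA_-$ each elementary eigenvector
is supported in one level set of $t\mapsto\lambda_{\Lambda_t}(0)$, and it has mean
zero. The indicators of these level sets are therefore orthogonal to $Y$, and so they
are constant on each class. Thus $\lambda_{\Lambda_t}=\lambda_{\Lambda_{t'}}$
identically for $t,t'$ in one class. Comparing exponentials finishes the proof.
\end{proof}

\begin{theorem}\label{thm:all}
In every network the exchanges along roots span $E$, and $\log(|z|/z^0)$ is linear.
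\end{theorem}

\begin{proof}
For $t\ne t'$ in one class of $\CA_-$ and $\delta=t'-t$, put
$$
  F^\delta(y)=\sum_{j\in\Lambda_t}
   \big(y_j\one_{\Lambda_{t'}}(y)-y_{j+\delta}\one_{\Lambda_t}(y)\big)(e_{j+\delta}-e_j).
$$
It vanishes on $E$. By Proposition \ref{prop:neg}, it is the field of all exchanges
along $\delta$, with positive constants, for the parameters $|z|$. By Lemma
\ref{lem:neg}, $F$ also has the form (N2) for $|z|$, except that the constants of the
reactions $t+i\rl t'+i'$ change sign. These reactions are exchanges along $t'-t$. So
for large $M$ the field $F+M\sum_\delta F^\delta$ defines a positive network on
$(\CA,|z|)$, and Theorem \ref{thm:pos} applies.
\end{proof}

\subsection{The P\'olya types}
Let $T$ be a class of $\CA_-$, and let $\epsilon$ be a root with
$\one_T(\epsilon)=-1$. Then $n_\epsilon\le\one_T$. Each $\Lambda_t$ meets $\CA_+$, so
Lemma \ref{lem:half} shows that $n_\epsilon$ is constant on $T$. Hence
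$n_\epsilon=\one_T$, and every exchange along $\pm\epsilon$ is also an exchange along
some $t'-t$.

Let $\CR$ consist of the roots on which $\one_T$ vanishes for every class $T$. By the
last remark their exchanges still span $E$, and we give $\CA$ the genotype structure
of Proposition \ref{prop:geno}. The functions $n_\epsilon$ of the omitted roots are
indicators, so $z^0_j=1/\nu(j)!$.

Each class $T$ is now a type. It carries a single locus $L$, whose alleles are the
$\one_{\Lambda_t}$, $t\in T$, and every type that carries $L$ is haploid at $L$. We
declare these classes to be the P\'olya types.

\begin{proposition}\label{prop:P}
Exactly one type other than $T$ carries $L$. It lies in $\CA_+$ and carries at most
one further locus. It is haploid there, and no P\'olya type carries that locus.
\end{proposition}

\begin{proof}
Write $\Lambda_t=t+(U\cup\{0\})$ for $t\in T$, with $0\notin U$. The other types that
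carry $L$ make up the nonempty set $T+U\subset\CA_+$. Call $u\in U\cup\{0\}$
\emph{free} if $\one_{T+u}$ is linear; thus $0$ is free. If $v$ is free, every reaction
involving $t+v$ has the form
\begin{equation}\label{eq:link}
   (t+v)+(t'+u)\rl(t'+v)+(t+u),\qquad t'\in T,\quad u\in U\cup\{0\}.
\end{equation}
We then say that $v$ is \emph{linked} to $u$.

Fix $t\ne t'$ in $T$ and $u\ne v$ in $U$. Put $\epsilon=v-u$ and
$y=e_{t+v}-e_t-e_{t'+v}+e_{t'}\in E$. The linear function $c=r(y,\cdot\,;t+u)$
satisfies
$$
   c(j)=r(t+v,j;t+u)-r(t,j;t+u),\qquad j\notin\Lambda_t .
$$
The first term is zero or has the sign of $z_j$. The second term, with its minus sign,
is nonnegative and supported in $T+u$. So they do not cancel, and $c(j)\ne0$ implies
$j+\epsilon\in\CA\setminus\Lambda_t$.

Suppose that either term is nonzero somewhere. By $(*)$, a multiple of $c$ counts the
steps $\epsilon$ on $\CA\setminus\Lambda_t$. The number of steps from $j\in\CA$ is the
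same as from $j+\one_{\Lambda_t}(j)(t'-t)$, so it is linear on all of $\CA$. Thus
$\epsilon$ is a half-root, and $c$ is a nonzero multiple of $n_\epsilon$ off $\Lambda_t$.

\medskip\noindent
{\bf Case 1: $U$ has a free element.} Let $v\in U$ be free, and let $v$ or $0$ be
linked to $u\in U\setminus\{v\}$. For suitable $t$ the function $c$ is not zero off
$\Lambda_t$, and by \eqref{eq:link} it is supported there in $T+u$. So
$n_\epsilon=\one_{T+u}$, and $u$ is free. Thus free elements are linked only to free
elements.

It follows that the indicator of $\{t+v:v\text{ free}\}$ is conserved, hence linear.
It has the value $1$ on $t-t'$, so every $u\in U$ is free. Then each $v-u$ is a root
with $n_{v-u}=\one_{T+u}$. So $T+U$ is a single type, and its only possible further
locus has the alleles $\one_{T+u}$. This proves the assertion.

\medskip\noindent
{\bf Case 2: $U$ has no free element.} The linear function $r(y,\cdot\,;t)$ equals
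$-r(t,\cdot\,;t)$ on $\CA_+\setminus\Lambda_t$. Since $t$ reacts with some element of
some $\Lambda_{t'}$, it therefore reacts with an element $t'+u$ that is a vertex of
its type $\tau$. This genotype has one allele at each locus of $\tau$. For this $u$,
every $v-u$ with $v\in U\setminus\{u\}$ is a half-root. Since $u$ is not free, $\tau$
carries a locus other than $L$.

Let $\tau'$ be any type in $T+U$. Choose $t'+v\in\tau'$ that shares no allele with
$t'+u$ outside $L$. Each allele $p\notin L$ of $t'+u$ has $\nu_p(\epsilon)<0$, so
$\nu_p=n_\epsilon$ by Lemma \ref{lem:half}. Hence there is just one such allele, and
$\tau$ is haploid at its locus $L'$.

If $\tau'\ne\tau$, then $\one_\tau(\epsilon)=-1$, so $\nu_p\le\one_\tau$. This gives
$\nu_p=\one_{T+u}$, and $u$ would be free. So $\tau'=\tau$. Finally, off $\Lambda_t$
the function $c$ is a positive multiple of $\nu_p$, and it is nonpositive at negative
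elements. So no P\'olya type carries $L'$.
\end{proof}

\section{Difference equations and orthogonal polynomials}

\subsection{Proof of Theorem \ref{thm:main} (i)}
Section 3 attaches a network to $(V,W)$. By Section 5, its set $\CA$ is the set of
genotypes of a population, $\CA_-$ is a union of types, and
$|z_i|=e^{\theta(i)}/\nu(i)!$ with $\theta$ linear. Take the indices $k\in K$ with
$a_k=i$ as the labels of $i$, and put $\pi_k=z_k/z_i>0$. A negative element has only
one label, so (P) holds by Proposition \ref{prop:P}.

By Proposition \ref{prop:geno}, $E_K$ is the space on which the type and allele totals
vanish. The map $x\mapsto(y_k(x))_{k\in K}$ is an affine bijection of $\ZZ^d$ onto a
coset of a subgroup $\CZ$ of finite index in $E_K\cap\ZZ^K$. The factor
$\exp\sum\theta(a_k)y_k$ is constant on this coset, so \eqref{eq:Wz} becomes
\eqref{eq:W}. The bounds on the $y_k$ are in Proposition \ref{prop:factor}. If every
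genotype has one label, then $\CZ=E_K\cap\ZZ^K$ by Lemma \ref{lem:hom}. \qed

\subsection{Two variables}
Let $q_L\ge1$ be the number of types that carry $L$. Let $\varepsilon_\tau$ be the
number of genotypes of type $\tau$, minus $1+\sum(|L|-1)$, where the sum is over the
loci of $\tau$. Then
$$
   d=(|K|-|\CA|)+\sum_\tau\varepsilon_\tau+\sum_L(|L|-1)(q_L-1),
$$
and all terms are nonnegative. We have $\varepsilon_\tau=0$ for a type with no locus
or with one haploid locus. We have $\varepsilon_\tau=1$ for ploidy two at one locus
with two alleles, and for two haploid loci with two alleles each. We have
$\varepsilon_\tau=2$ for ploidy three at one locus with two alleles, and for two
haploid loci with two and three alleles. All other types have $\varepsilon_\tau\ge3$.

So for $d=2$ the Mendelian weights are, up to sublattices:
\begin{enumerate}
\item products of two weights in one variable;
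\item the trinomial weight;
\item a weight in one variable without labels, in which one genotype is then given
two labels;
\item the weights of $2\times3$ tables, which include the Hahn weights;
\item the two families below.
\end{enumerate}

\medskip\noindent
{\bf A sex-linked locus.} Let $h=A-x_1-x_2$, $m_1=B-x_1+x_2$ and $m_2=C+x_1-x_2$. Then
\begin{gather*}
  W(x)=\frac{2^{h}}{x_1!\,x_2!\,h!\,m_1!\,m_2!},\\
  c_{e_1}=hm_1,\quad c_{-e_1}=2x_1m_2,\qquad c_{e_2}=hm_2,\quad c_{-e_2}=2x_2m_1,\\
  c_{e_1+e_2}=h(h-1),\quad c_{-e_1-e_2}=4x_1x_2 .
\end{gather*}

\noindent
{\bf A triploid locus.} Let $h_1=A-2x_1+x_2$ and $h_2=B+x_1-2x_2$. Then
\begin{gather*}
  W(x)=\frac{3^{h_1+h_2}}{x_1!\,x_2!\,h_1!\,h_2!},\\
  c_{e_1}=2h_1(h_1-1),\quad c_{-e_1}=6x_1h_2,\qquad
  c_{e_2}=2h_2(h_2-1),\quad c_{-e_2}=6x_2h_1,\\
  c_{e_1+e_2}=h_1h_2,\quad c_{-e_1-e_2}=9x_1x_2 .
\end{gather*}

For positive integers $A,B,C$, the set $V$ is where all arguments of the factorials are
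nonnegative. After the reflection $x_2\to-x_2$, both equations have exactly the six
shifts of \cite{Xu}. They are not admissible, since the quadratic part of
$\CD x_1^2$ is not a multiple of $x_1^2$, and so they lie outside the classifications
in \cite{Xu,IX}.

\subsection{Final remarks}
Theorem \ref{thm:main} classifies the weights, and with them the spaces of orthogonal
polynomials. One weight usually has many operators. For example, the exchange of two
alleles may be given a rate that depends on the pair. We have not listed all the
operators.

Proper sublattices do occur. The weight $\binom{N_1}{x_1}\binom{N_2}{x_2}$, restricted
to even $x_1+x_2$, is classical with the shifts $(\pm1,\pm1)$. The coefficients are
products of one factor $N_i-x_i$ or $x_i$ for each $i$. By Lemma \ref{lem:hom}, such
congruences can restrict only the labels and never the genotype counts. We have not
determined exactly which of them are possible.

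The proof uses ellipticity and the assumption that $V$ is a large bounded polytope. We
do not know whether coefficients of both signs allow further weights. Infinite sets
$V$, where the weights of Meixner and Charlier belong, are not treated here.

\end{document}
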